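\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\title{The minor-minimal $5$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fijav\v{z} conjectured that every $5$-connected graph has a minor
isomorphic to one of six graphs: $K_6$, $K_{2,2,2,1}$, the join of a
$5$-cycle with three isolated vertices, the icosahedron, and two
relatives of the icosahedron with twelve and ten vertices.
We prove this conjecture. The proof uses no computation.
\end{abstract}

\maketitle

\section{Introduction}

Inductive proofs about $k$-connected graphs would be easiest if every
such graph, other than $K_{k+1}$, had an edge whose contraction is
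$k$-connected. This is true for $k\leq 3$ \cite{Tut61}, but not for
larger $k$. For example, if every edge of a $5$-regular graph is in a
triangle, then every single contraction leaves a vertex of degree four.

We can still ask where an induction has to start. Let $\MM_k$ be the set
of $k$-connected graphs that have no proper $k$-connected minor. This
set is finite up to isomorphism \cite{RS04}, but that fact does not tell
us its members. We have $\MM_k=\{K_{k+1}\}$ for $k\leq 3$, and
$\MM_4=\{K_5,K_{2,2,2}\}$ by a 1963 theorem of Halin and Jung
\cite{HJ63}. In 2001, Fijav\v{z} \cite{Fij01} found six members of
$\MM_5$ and conjectured that there are no others (see
\cite[Conjecture~6.4]{Kri11}).

To describe them, let the \emph{cap} be the graph with vertices
$w,r_1,\ldots,r_5$, $p_1,\ldots,p_5$ in which $r_i$ is joined to $w$,
$r_{i+1}$, $p_{i-1}$, and $p_i$, with subscripts modulo five. The
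icosahedron, $I$, is obtained from the cap by adding the cycle
$p_1p_2p_3p_4p_5$ and a vertex adjacent to every $p_i$. If we use the
cycle $p_1p_2p_4p_3p_5$ instead, we obtain $\tilde I$. We obtain $G_0$
from the cap by identifying $p_2$ with $p_4$, and then making the four
remaining vertices $p_i$ pairwise adjacent. Writing $*$ for the join, we
set
\[
\LL=\{K_6,\ K_{2,2,2,1},\ C_5*\overline{K_3},\ I,\ \tilde I,\ G_0\}.
\]

The conjecture was known for projective-planar graphs and for graphs
with at most ten vertices (see \cite{Fij01,Kri07}). Qin, Guo, and Yang
\cite{QGY13} showed that every vertex of a member of $\MM_5$ is in a
triangle. In a related direction, every $5$-connected graph has a
$K_6^-$-minor or an $I$-minor \cite{Dir64}, and Kawarabayashi and Simon
\cite{KS26} have recently proved that the non-planar ones all have
$K_6^-$-minors. The closest result to ours is due to Kriesell
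\cite{Kri07}. It concerns \emph{essentially $6$-connected} graphs, in
which a cut of five vertices can only separate a single vertex from the
rest.

\begin{theorem}
\label{kriesell}
Every essentially $6$-connected graph with at least thirteen vertices
can be contracted to a $5$-connected graph with at least one and at most
four fewer vertices.
\end{theorem}

This leaves the small graphs, and all graphs that have a non-trivial cut
of five vertices. We settle the whole conjecture.

\begin{theorem}
\label{main}
Every $5$-connected graph has a minor isomorphic to a member of $\LL$.
\end{theorem}

Thus $\MM_5=\LL$. In particular, every $5$-connected graph with more
than twelve vertices has a proper $5$-connected minor.

Our strategy has a parallel in work of Chun, Mayhew, and Oxley \cite{CMO14}
on internally $4$-connected binary matroids. When removing an element
leaves a small violating set, they remove a second element from that
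set, using the symmetry of the set to choose it. They then show that any
new violation can be shifted to a forbidden separation of the original
matroid. For us, the small violation is a vertex of degree four, and the
second step contracts an edge at that vertex. Lemma~\ref{twostep} is the
plainest instance. The part of their symmetric sets, the quads, is
played here by pairs of vertices with five neighbors. Contracting several
nearby edges at once is also the method of \cite{Kri07}, and the last
part of our proof overlaps Theorem~\ref{kriesell}. However, the proof of
Theorem~\ref{main} uses none of the results cited above.

\section{Preliminaries}

Graphs are finite and simple, and parallel edges created by a
contraction are suppressed. When we contract $x$ \emph{into} $y$, we
contract the edge $xy$ and call the new vertex $y$. The \emph{neighbors}
of a set $Z$ are the vertices outside $Z$ that are adjacent to a member
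of $Z$; they form the set $N(Z)$. A vertex is \emph{tight} if its degree
is five, and \emph{loose} if its degree is larger. We write $Z+v$ and
$Z-v$ for $Z\cup\{v\}$ and $Z-\{v\}$.

A \emph{$k$-separation} is a partition $(U,T,W)$ of the vertex set such
that $|T|=k$, the \emph{sides} $U$ and $W$ are non-empty, and no edge
joins $U$ to $W$. When a $5$-separation $(X,S,O)$ has been fixed, the
vertices in $S$ are \emph{roots}, and they induce the \emph{root graph}.

A set $Z$ is \emph{firm} if each of its non-empty subsets has at least
five neighbors. Every side of a separation in a $5$-connected graph is
firm. We say that $Z$ is \emph{round} if each neighbor of $Z$ has at
least two neighbors in $Z$, and \emph{thin} if no non-empty subset of
$Z$ is round. The next result is immediate, and we often use it without
comment.

\begin{proposition}
\label{peel}
Let $Z$ be firm, with $|N(Z)|=5$ and $|Z|\geq 2$. If $f$ is the only
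neighbor in $Z$ of some $s\in N(Z)$, then $N(Z-f)=N(Z)-s+f$. In
particular, every other member of $N(Z)$ has a neighbor in $Z-f$.
Moreover, if $Z-f$ is thin, then so is $Z$.
\end{proposition}

\begin{lemma}
\label{cross}
Let $(X,S,O)$ be a $5$-separation with firm sides, where $|O|\geq 2$.
Let $(U,T,W)$ be a separation with $|T|\leq 4$ and
$|U\cap S|\leq|W\cap S|$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $U$ consists of one root;
\item $U$ consists of two roots, and $|T\cap X|=|T\cap O|=2$; or
\item $|X|=1$, $X\subseteq T$, $|U\cap S|=2$, $|T\cap S|\leq 1$, and
$|T\cap O|\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$, $r'$, $j$, and $k$ be the sizes of $U\cap S$, $W\cap S$,
$T\cap X$, and $T\cap O$. Then $r\leq 2$ and $j+k<r+r'$. If $U$ meets
$X$, then $j\geq r'$, because $U\cap X$ has at least five neighbors, all
in $(T\cap X)\cup(S-W)$. Similarly, $j\geq r$ if $W$ meets $X$. Hence
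$j\geq\min\{r,|X|\}$. In the same way, $k\geq r$, and $k\geq r'$ if $U$
meets $O$. If $j\geq r$, then $j,k<r'$, so $U\subseteq S$, and (i) or
(ii) holds. If $j<r$, then $|X|=j=1$ and $r=2$, so (iii) holds.
\end{proof}

In case (iii), deleting at most one root divides the root graph into two
non-adjacent parts, each with at least two vertices. We then say that
the root graph \emph{splits}. A root with three neighbors in $S$ cannot
be in either part. The root graph does not split if it is $2$-connected,
or if it contains a \emph{bull}, that is, a triangle with pendant edges
at two different vertices. The next result follows at once.

\begin{proposition}
\label{hub}
Let $(X,S,O)$ be a $5$-separation with firm sides. If $|X|=1$, the set
$O$ is round, and the root graph is $2$-connected, then the graph is
$5$-connected.
\end{proposition}

Let $Y$ and $O$ be disjoint, non-adjacent sides of $5$-separations in a
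$5$-connected graph $G$. By Menger's theorem, $G-(Y\cup O)$ has five
disjoint paths from $N(Y)$ to $N(O)$. We can extend these paths to a
partition of $G-(Y\cup O)$ into five connected sets. Contracting the
sets produces a minor with a $5$-separation $(Y,S,O)$ whose sides are
firm. We call this minor a \emph{shortening} between $Y$ and $O$.

\begin{proposition}
\label{short}
In a shortening, let $R$ be a non-empty proper subset of $S$ with no
neighbor in $S-R$. Then $R$ has at least five neighbors. In particular,
case (ii) of Lemma~\ref{cross} cannot occur.
\end{proposition}

\begin{proof}
The neighbors of $R$ separate the sets contracted to $R$ from those
contracted to $S-R$ in $G$.
\end{proof}

Suppose that $\{x,y\}$ is firm and has exactly five neighbors, the
roots. Each of $x$ and $y$ misses at most one root. If one of them
misses a root, then the other is adjacent to that root, and $x$ and $y$
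are adjacent. We call a missed root an \emph{end}. A root is
\emph{critical} if it is tight and adjacent to both $x$ and $y$. If
there are two ends, we call them \emph{open}; otherwise, all five roots
are open.

If $s$ is open, then we can contract one of $x$ and $y$ into $s$ so that
the other becomes adjacent to all five roots. We call this
\emph{folding at $s$}. Afterwards, $s$ is adjacent to at least three
roots. Another root loses a neighbor only if it was adjacent to $s$,
$x$, and $y$, and then it loses just one.

\begin{proposition}
\label{ends}
Suppose that every open root has a critical neighbor, and that no
critical root is adjacent to two roots. Then there are two ends, $d$ and
$e$, and they have distinct critical neighbors, $a$ and $c$
respectively. Say that $x$ is adjacent to $d$. Contracting $x$ into $c$
and $y$ into $a$ makes $a$ and $c$ adjacent to all other roots, and
changes no other degree.
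\end{proposition}

\begin{proof}
Distinct open roots have distinct critical neighbors. If all five roots
were open, then the root graph would be a perfect matching on five
vertices. So there are two ends. The only root adjacent to $a$ is $d$,
and the only root adjacent to $c$ is $e$. The rest follows.
\end{proof}

\begin{proposition}
\label{small}
A graph with at most eight vertices and minimum degree at least five has
a minor in $\LL$.
\end{proposition}

\begin{proof}
With six or seven vertices, the graph contains $K_6$ or $K_{2,2,2,1}$.
With eight, we may delete edges and assume that the complement, $H$, is
one of $C_5+C_3$, $C_6+K_2$, $2C_3+K_2$, $C_8$, $2C_4$, $C_7+K_1$, and
$C_4+C_3+K_1$. The first case gives $C_5*\overline{K_3}$. In the next
two, we contract a pair of opposite vertices of $C_6$, or a pair meeting
both copies of $C_3$, and find $K_{2,2,2,1}$. In the last four, $H$ has
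a stable set of size four whose complement divides into two pairs, each
at distance at least three in $H$. Contracting these pairs gives $K_6$.
\end{proof}

The last result of this section deals with graphs that can be taken
apart one vertex at a time.

\begin{lemma}
\label{thin}
Let $H$ be a graph with minimum degree at least five. Let $(Y,S,Z)$ be a
partition of $V(H)$ with $|Y|\leq 2$ and $|S|=5$, such that no edge
joins $Y$ to $Z$. If $Y$ and $Z$ are firm and $Z$ is thin, then $H$ has
a minor in $\LL$.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with as few vertices as possible. It has at
least nine vertices, by Proposition~\ref{small}. If $|Y|<2$, then we
choose a root with only one neighbor in $Z$, move the root to $Y$, and
move the neighbor to $S$. So we may assume that $Y=\{x,y\}$ and
$|Z|\geq 2$.

Each operation below yields a graph that either has at most eight
vertices, or inherits a partition as in the lemma. In the latter case,
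the third part is a subset of $Z$, and no contracted edge has both ends
among its neighbors. Hence each operation must create a vertex of degree
at most four.

By folding, we see that every open root has a critical neighbor. The
operation in Proposition~\ref{ends} creates no vertex of degree at most
four, so some critical root is adjacent to two roots. Call such a root a
\emph{hinge}. Let $a$ be any hinge, and write $N(a)=\{x,y,p,q,f\}$,
where $f\in Z$. Let $r_1$ and $r_2$ be the roots other than $a$, $p$,
and $q$, and let $O=Z-f$. Every root except $a$ has a neighbor in $O$.
Note that there is a perfect matching between $\{x,y\}$ and
$\{r_1,r_2\}$.

\begin{sublemma}
\label{match}
In every perfect matching between $\{x,y\}$ and $\{r_1,r_2\}$, some edge
has both ends adjacent to $p$, or both ends adjacent to $q$.
\end{sublemma}

\begin{proof}
Otherwise contract the matching. The degrees of $a$, $p$, and $q$ do not
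change. Each $r_i$ loses at most two neighbors, and gains $a$ and at
least one of $p$ and $q$. Thus no degree falls below five. The parts
$\{a\}$, $S-a+f$, and $O$ form a suitable partition, so we have a
contradiction.
\end{proof}

We call $p$ or $q$ a \emph{blocker} of $a$ if it is tight and adjacent
to $f$. There is a blocker, or else we could contract $af$. Suppose that
$p$ is one. If $p$ is an end, say adjacent to $x$, then the \emph{left
move} contracts $af$ and $xp$. If $p$ has only one neighbor, $p_1$, in
$O$, then the \emph{right move} contracts $af$ and $pp_1$. At least one
move is available, since $p$ is tight.

The two new vertices always have degree at least five. After the left
move, $af$ is adjacent to $y$ and to four old neighbors of $f$, while
$xp$ is adjacent to $y$, $af$, two more roots, and a vertex of $O$.
After the right move, $pp_1$ is adjacent to a vertex of $Y$ and to four
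old neighbors of $p_1$, while $af$ is adjacent to $x$, $y$, $pp_1$, $q$,
and a neighbor of $f$ outside $\{a,p,q,p_1\}$. So only $q$, or a root
other than $a$ that is adjacent to $p$, can fall below degree five. If
$q$ is neither a blocker nor adjacent to $p$, then it does not. This
proves the following.

\begin{sublemma}
\label{block}
Either $p$ and $q$ are both blockers, or one of them is a blocker that
is adjacent to a root other than $a$.
\end{sublemma}

A blocker adjacent to a root other than $a$ is an end, is adjacent to
exactly two roots, and has exactly one neighbor in $O$.

\begin{sublemma}
\label{notboth}
No hinge has two blockers.
\end{sublemma}

\begin{proof}
Assume that $p$ and $q$ are blockers. By \ref{match}, we may assume that
$N(p)=\{x,a,f,r_1,p_1\}$.

Suppose that $q$ is adjacent to $x$ as well as to $y$. Then $a$ is its
only neighbor in $S$. By \ref{match}, $\{xr_2,yr_1\}$ is not a matching
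of $H$, so $x$ misses $r_2$. Thus $r_2$ is open. Its only possible
neighbor in $S$ is $r_1$, so $r_1$ is a hinge. Let $g$ be the neighbor
of $r_1$ in $Z$. By \ref{block}, $p$ is a blocker of $r_1$, so $g=p_1$.
Now $Z-\{f,g\}$ has at most four neighbors, so it is empty. Hence $r_2$
has degree at most four, a contradiction.

Therefore $x$ misses $q$. By \ref{match},
$N(q)=\{y,a,f,r_1,q_1\}$ for some $q_1\in O$. If $O\neq\{p_1,q_1\}$,
then $p_1\neq q_1$, and we contract $af$, $pp_1$, and $qq_1$. Each of
$af$ and $r_1$ is then adjacent to $x$, $y$, $pp_1$, $qq_1$, and a
vertex of $O-\{p_1,q_1\}$, so no degree falls below five. Hence
$O=\{p_1,q_1\}$.

If $p_1=q_1$, then $N(r_2)=\{x,y,r_1,f,p_1\}$. Contracting $fr_2$ and
$pp_1$ leaves minimum degree five. So $p_1\neq q_1$. Then $p_1$ and
$q_1$ are adjacent to each other and to $f$, $r_1$, and $r_2$. Moreover,
$r_2$ is adjacent to $f$ or $r_1$. In the first case, contracting
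$xr_2$, $yr_1$, and $qq_1$ leaves minimum degree five. In the second,
$H$ contains $G_0$, with $a$ in the role of $w$, and $xyqfp$ as the
cycle around it.
\end{proof}

We may now assume that $p$ is the only blocker, and that
$N(p)=\{x,a,f,r,p_1\}$ for some root $r$. Suppose that $r=q$. By
\ref{match}, $q$ is adjacent to $r_1$ or $r_2$, and to both if it misses
$x$. So $q$ has three neighbors in $\{x,y,r_1,r_2\}$, and the right move
leaves it with degree at least five. Hence we may assume that $r=r_1$.
Since both moves fail, $r_1$ is tight and adjacent to $x$ and $p_1$. As
$y$ misses only $p$, the root $r_1$ is critical.

Suppose that $r_1$ is a hinge. Then $Z-\{f,p_1\}$ has at most four
neighbors, so $Z=\{f,p_1\}$. As $Y$ is thin, we can exchange the roles
of $Y$ and $Z$. Then $p$ is a hinge with the two blockers $a$ and $r_1$,
contrary to \ref{notboth}. So $p$ is the only root adjacent to $r_1$.

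If $x$ misses $q$, then $\{xr_2,yr_1\}$ violates \ref{match}. Thus $x$
misses either $r_2$ or nothing, so $r_2$ is open. Its only possible
neighbor in $S$ is $q$, so $q$ is a hinge. The neighbor of $q$ in $Z$ is
not $f$, so $a$ is not a blocker of $q$. As $r_2$ is adjacent to only
one root, this contradicts \ref{block}.
\end{proof}

\section{Proof of the main theorem}

Throughout this section, $G$ is a minor-minimal counterexample to
Theorem~\ref{main}, and $n=|V(G)|$. Thus $G$ is $5$-connected, no minor
of $G$ is in $\LL$, and no proper minor of $G$ is $5$-connected. By
Proposition~\ref{small}, $n\geq 9$.

A $5$-separation of $G$ is \emph{wide} if each side has at least two
vertices, and then its sides are \emph{wide fragments}. A \emph{pod} is
a wide fragment with exactly two vertices.

The argument has two parts. Lemmas~\ref{round1} and~\ref{round2} show
that wide fragments other than pods are round, and Lemma~\ref{nopods}
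eliminates pods. It then follows, in Lemma~\ref{unique}, that $G$ has at
most one wide separation. This is enough for the second part, in which
we examine the neighborhoods of tight vertices. There we find a triangle
whose edges each lie in no other triangle of tight vertices, and we
obtain the final contradiction by contracting it.

\begin{lemma}
\label{round1}
Let $(X,S,O)$ be a wide separation. If $O$ is round and $|X|\geq 3$,
then $X$ is round.
\end{lemma}

\begin{proof}
Assume that $v$ is the only neighbor in $X$ of the root $s$, and let
$Y=X-v$. Let $t_1,\ldots,t_j$ be the tight roots adjacent to both $s$
and $v$, where possibly $j=0$, and let $r_1,\ldots,r_{4-j}$ be the other
roots apart from $s$. The neighbors of $t_i$ are $s$, $v$, two vertices
of $O$, and one vertex $u_i$ of $Y$. The vertices $u_i$ are distinct, by
Proposition~\ref{peel}. Let $Y'=Y-\{u_1,\ldots,u_j\}$.

\begin{sublemma}
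$Y'$ is non-empty.
\end{sublemma}

\begin{proof}
Otherwise $j\geq 2$, and $u_i$ is adjacent to $t_i$, to $v$, to every
other $u_k$, and to every $r_k$. If $j=4$, we obtain $K_6$ by
contracting $sv$, each $t_iu_i$, and a component of $O$. If $j=3$, we
contract $u_1r_1$, $u_2t_2$, and $u_3t_3$. If $j=2$, we contract
$u_1r_1$ and $u_2r_2$. In these two cases, $v$ becomes adjacent to every
root, and the root graph contains $K_{2,3}$ or $C_5$.
Proposition~\ref{hub} gives a contradiction.
\end{proof}

Form $G'$ by contracting $v$ into $s$, and each $u_i$ into $t_i$. Then
$(Y',S,O)$ is a separation of $G'$ with firm sides. In $G'$, each $t_i$
has at least four neighbors outside $O$, so its degree is at least six.
The root $s$ keeps its neighbors other than $v$, and gains one in $Y'$.
Each $r_i$ loses at most one neighbor, and only if it is loose. Thus
case (i) of Lemma~\ref{cross} does not occur.

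In case (ii), both vertices of $U$ have degree at most five, so neither
is a $t_i$. If $s\in U$, then $j=0$, as $s$ is adjacent to each $t_i$.
But then $s$ has four neighbors from $v$ and two in $O$. So $U$ avoids
$s$, is not adjacent to $s$, and has the same four neighbors in $G$.
This is impossible.

Hence case (iii) holds, and $Y'=\{y\}$. Each $t_i$ is adjacent to at
least three roots in $G'$, so $j=1$, and the root graph splits on
deleting $t=t_1$. Let the parts be $\{s,r_1\}$ and $\{r_2,r_3\}$, and
let $u=u_1$. Then $G-X$ has a $3$-separation $(U,T,W)$ with
\[
s,r_1\in U,\qquad t\in T,\qquad r_2,r_3\in W.
\]
Since degrees are at least five, $N(v)=\{s,t,u,y,r_1\}$ and
$N(y)=\{v,u,r_1,r_2,r_3\}$, and we may assume that $u$ is adjacent to
$r_2$.

We return to $G$, and instead contract $u$ into $r_2$ and $y$ into
$r_3$. Now $v$ is adjacent to every root, and the root graph contains
the path $s\,t\,r_2r_3r_1$. The degrees of $s$, $t$, and $r_1$ do not
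change, and those of $r_2$ and $r_3$ are at least five, as $O$ is round.
By Lemma~\ref{cross}, the root graph splits, necessarily on deleting
$r_2$. So $G-X$ has a $3$-separation $(U',T',W')$ with
\[
s,t\in U',\qquad r_2\in T',\qquad r_1,r_3\in W'.
\]
In $G-X$, the numbers of neighbors of $U\cap U'$ and $W\cap W'$ sum to
at most $|T|+|T'|=6$. The only root in $U\cap U'$ is $s$, which has one
neighbor in $X$. The only root in $W\cap W'$ is $r_3$, which has at most
two. So one of these sets has at most four neighbors in $G$, a
contradiction.
\end{proof}

\begin{lemma}
\label{round2}
Every wide fragment with at least three vertices is round. If $G$ has a
pod, then $n\geq 10$.
\end{lemma}

\begin{proof}
Suppose that neither side of a wide separation $(X,S,O)$ is round. If
$|X|\geq 3$, let $v$ be the only neighbor in $X$ of some root $s$. Then
$(X-v,S-s+v,O+s)$ is wide, and $O+s$ is not round. By
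Lemma~\ref{round1}, $X-v$ is not round either. Repeating this, we find
that $X$ is thin, and we reach a wide separation with no round side in
which one side is a pod. The other side is thin by the same argument,
and this contradicts Lemma~\ref{thin}. So every wide separation has a
round side, and the first statement follows from Lemma~\ref{round1}.

If $n=9$ and $G$ has a pod, then it has a separation into two pods. A
pod that is not round is thin, so both are round, by Lemma~\ref{thin}.
Thus four vertices are adjacent to all five roots. Some two roots are
adjacent. Contracting three of the four vertices into the other three
roots gives $K_6$.
\end{proof}

\begin{lemma}
\label{nopods}
$G$ has no pod.
\end{lemma}

\begin{proof}
Assume that $(Y,S,Z)$ is a wide separation with $Y=\{x,y\}$. By
Lemma~\ref{round2}, $|Z|\geq 3$ and $Z$ is round.

\begin{sublemma}
\label{opencrit}
Every open root has a critical neighbor.
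\end{sublemma}

\begin{proof}
Let $z$ be an open root with no critical neighbor. Folding at $z$ leaves
minimum degree at least five, so Lemma~\ref{cross} shows that the root
graph splits on deleting $z$. Hence $G$ has a separation
$(U,\{x,y,z,o_1,o_2\},W)$, with $o_1,o_2\in Z$, in which each side
contains two roots. As $n\geq 10$, we may assume that $|U|\geq 3$, so
$U$ is round. Let $R=U\cap S$. Both $x$ and $y$ are adjacent to both
vertices of $R$.

Form $G'$ by contracting a perfect matching between $Y$ and $R$, and
call the new vertices $m_1$ and $m_2$. They are adjacent. Since $z$ has
a neighbor in $Y$, we can choose the matching so that, if $z$ has a
neighbor in $R$, then it is adjacent to both $m_1$ and $m_2$. We apply
Lemma~\ref{cross} to the separation
\[
(U-R,\ \{m_1,m_2,z,o_1,o_2\},\ W)
\]
of $G'$, whose sides are firm.

The degrees of $o_1$ and $o_2$ are unchanged. Each $m_i$ is adjacent to
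the other, to two vertices of $Z$, and to two vertices of $S-R$. The
degree of $z$ is unchanged unless $z$ is adjacent to $m_1$ and $m_2$. In
that case, $z$ has three more neighbors. This is clear if it has a
neighbor in $W\cap S$, since $Z$ is round. Otherwise $|W|\geq 3$, so $z$
has two neighbors in $W$ and one in $U-R$. Thus case (i) does not occur.

As $z$ is adjacent to $m_1$ or $m_2$, the pair in case (ii) could only
be $\{o_1,o_2\}$, and it would have the same four neighbors in $G$. In
case (iii), $|U-R|=1$. As $U$ is round, each of $z$, $o_1$, and $o_2$
has a neighbor in $R$. As $Z$ is round, each vertex of $R$ is adjacent
to $o_1$ or $o_2$. So the root graph contains a bull, and does not
split. Hence $G'$ is $5$-connected, a contradiction.
\end{proof}

A critical root has two neighbors in $Z$, so it is adjacent to at most
one root. Let $a$, $c$, $d$, and $e$ be as in Proposition~\ref{ends},
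and form $G'$ by contracting $x$ into $c$ and $y$ into $a$. Then $G'$
has minimum degree at least five. Let $(U,T,W)$ be a separation of $G'$
with $|T|\leq 4$. As $Z$ is firm, both sides contain roots, so
$a,c\in T$. We may assume that $U$ contains exactly one root, $s$. The
set $U_0=U-s$ is non-empty, so $T=\{a,c,o_1,o_2\}$ and $N(U_0)=T+s$.
Let $g$ and $h$ be the roots other than $a$, $c$, and $s$, where
$g\in W$. In $G$, each of $s$, $g$, and $h$ has exactly two neighbors in
$\{x,y,a,c\}$.

\begin{sublemma}
$W\cup\{o_1,o_2\}$ can be partitioned into two connected sets that are
adjacent, each containing one of $o_1,o_2$ and one of $g,h$.
\end{sublemma}

\begin{proof}
There are two disjoint paths from $\{o_1,o_2\}$ to $\{g,h\}$ within this
set. Otherwise one vertex, together with $s$, $a$, and $c$, would
separate $U_0$ from $Y$. As $Z$ is firm, the paths extend to a partition
into connected sets $B_1$ and $B_2$. Say $g,o_1\in B_1$. If $B_1$ and
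$B_2$ are not adjacent, then $B_1-\{g,o_1\}$ has at most four neighbors,
so it is empty. Then $o_1$ is the only neighbor of $g$ in $Z$, although
$Z$ is round.
\end{proof}

Suppose that $|U_0|\geq 3$, so that $U_0$ is round. Contracting $B_1$
and $B_2$ in $G$ gives a shortening between $Y$ and $U_0$, and it is a
proper minor. The degree of $s$ is unchanged. Each of $a$ and $c$ has
two neighbors in $U_0$, two in $Y$, and one more in the root graph. Each
$B_i$ is adjacent to the other, to two vertices of $U_0$, and to two of
$\{x,y,a,c\}$. By Lemma~\ref{cross} and Proposition~\ref{short}, the
shortening is $5$-connected, a contradiction.

So $|U_0|\leq 2$. In $G'$, contract each $B_i$ into $o_i$. Then $a$,
$c$, $o_1$, and $o_2$ are pairwise adjacent, and $s$ is adjacent to $a$
and $c$. Moreover, $s$ has at least three neighbors in
$U_0\cup\{o_1,o_2\}$. If these include $o_1$ and $o_2$, then we have a
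$K_6$-minor. So we may assume that $s$ is adjacent to $o_1$ and to both
vertices of $U_0$. If one vertex of $U_0$ misses $o_2$, then contracting
the other into $o_2$ gives $K_6$. Otherwise the non-edges of our
seven-vertex graph form a matching, so it contains $K_{2,2,2,1}$.
\end{proof}

\begin{lemma}
\label{unique}
Every wide fragment is round and connected, and properly contains no
wide fragment. Up to exchanging its sides, $G$ has at most one wide
separation.
\end{lemma}

\begin{proof}
Wide fragments are round by Lemmas~\ref{round2} and~\ref{nopods}. Given
a wide separation, choose a minimal wide fragment in each side. A
shortening between these is $5$-connected, by Lemma~\ref{cross} and
Proposition~\ref{short}, so it equals $G$. Thus the sides themselves are
minimal. Having at least three vertices, they are connected.

Assume that $(X,S,O)$ and $(U,T,W)$ are different wide separations. By
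minimality and connectivity, $T$ meets $X$ and $O$, and $S$ meets $U$
and $W$. Let $r$, $r'$, $j$, and $k$ be the sizes of $U\cap S$,
$W\cap S$, $T\cap X$, and $T\cap O$. Then $r+r'=j+k\leq 5$. We may
assume that $r$ is the least of the four numbers. If $U$ meets $X$, then
$j\geq r'$, and equality forces $|U\cap X|=1$. Similar statements hold
for the other three intersections of sides.

\begin{sublemma}
$U$ meets both $X$ and $O$.
\end{sublemma}

\begin{proof}
Suppose that $U\cap X=\emptyset$. As $X$ and $U$ are round, $j,r\geq 2$,
so $r=2$. If $j=3$, then $k=2<r'$, so $U\cap O=\emptyset$, and we
exchange $X$ and $O$. Thus we may assume that $j=2$. Each vertex of
$U\cap S=\{s_1,s_2\}$ is adjacent to each vertex of
$T\cap X=\{t_1,t_2\}$. The set $X-T$ has five neighbors, so it is a
single vertex, $w$. Each of the other three roots is adjacent to $w$ and
to some $t_i$. At most one of these roots is adjacent to $s_1$ or $s_2$,
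since such a root lies in $S\cap T$.

Contract a perfect matching, which we label $\{s_1t_1,s_2t_2\}$, and
call the new vertices $m_1$ and $m_2$. Choose it so that a root adjacent
to $s_1$ or $s_2$ becomes adjacent to both $m_1$ and $m_2$. Each $m_i$
is adjacent to the other, to $w$, to two vertices of $O$, and to another
root, since $t_i$ had degree at least five. Each other root either keeps
its degree, or is adjacent to $w$, $m_1$, $m_2$, and two vertices of
$O$. So the root graph splits, by Lemma~\ref{cross}. We may assume that
$m_1$ is deleted, and that the parts are $\{m_2,r_1\}$ and
$\{r_2,r_3\}$. By the choice of matching, $s_1$ is adjacent to neither
$r_2$ nor $r_3$.

It follows that $G$ has a wide separation with separator
$\{w,t_1,s_1,o_1,o_2\}$, where $o_1,o_2\in O$, and with a side
$\{r_2,r_3\}\cup O'$, where $O'\subseteq O$. This side is round, so
$s_1$ has two neighbors in $O'$. But $O'$ has only five neighbors, which
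contradicts the minimality of $O$.
\end{proof}

Therefore $r=r'=j=k$. By symmetry, each of the four intersections of
sides is a single vertex. Arrange $U\cap S$, $T\cap X$, $W\cap S$, and
$T\cap O$ cyclically as $P_1,\ldots,P_4$, and name these four vertices
so that $N(u_i)=P_i\cup P_{i+1}\cup(S\cap T)$. Since wide fragments are
round, there is a perfect matching between $P_i$ and $P_{i+1}$.

Suppose that $r=1$. Write $P_i=\{p_i\}$ and $S\cap T=\{z_1,z_2,z_3\}$.
As $p_2$ has degree at least five, we may assume that it is adjacent to
$z_3$. Then $\{u_1,z_1\}$, $\{u_2,z_2\}$, $\{z_3\}$, $\{p_2\}$,
$\{u_3,p_3\}$, and $\{u_4,p_4,p_1\}$ are the branch sets of a
$K_6$-minor.

So $r=2$, and $S\cap T=\{z\}$. By symmetry, we may assume that $z$ has a
neighbor in $P_2$. Contract a perfect matching between $P_1$ and $P_2$
to form $m_1$ and $m_2$, with $z$ adjacent to $m_2$, and contract $u_1$
into $m_1$. The roots $\{m_1,m_2,z\}\cup P_3$ separate $u_2$ from the
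round set $P_4\cup\{u_3,u_4\}$. The root graph contains a bull with
triangle $m_1m_2z$, and the degrees in $P_3$ are unchanged. By
Lemma~\ref{cross}, this minor is $5$-connected, a contradiction.
\end{proof}

From now on, $(X,S,O)$ is the wide separation of $G$, if there is one.
Otherwise we set $X=V(G)$ and $S=O=\emptyset$. A tight root has at most
three neighbors outside $O$, and at most one in $S$. An edge is
\emph{free} if its ends are not both roots. An \emph{apex} of an edge is
a tight vertex adjacent to both its ends. Lemma~\ref{unique} implies the
following.
\begin{itemize}
\item[($\dagger$)] If the separator of a $5$-separation contains a free
edge, then one side consists of a single vertex, which is an apex of
that edge.
\end{itemize}

\begin{lemma}
\label{basic}
Every free edge has an apex. Adjacent tight vertices have at most two
common neighbors. No two loose vertices are adjacent.
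\end{lemma}

\begin{proof}
The first statement follows from ($\dagger$), since no contraction is
$5$-connected. The second holds because $n\geq 9$ and $G$ has no pod. If
$u$ and $v$ are adjacent and loose, then $G-uv$ has a $4$-separation
$(U,T,W)$ with $u\in U$, $v\in W$, and $|U|,|W|\geq 2$. We may assume
that $|W|\geq 3$. Then $(U,T+v,W-v)$ is wide, but $U$ is not round.
\end{proof}

Let $L(z)$ be the graph induced by $N(z)$. Suppose that $z\in X$ is
tight. By Lemma~\ref{basic}, each vertex of $L(z)$ has a tight neighbor
in $L(z)$, the tight vertices have degree at most two in $L(z)$, and the
loose vertices form a stable set. Hence $L(z)$ is one of the following:
\begin{enumerate}[(a)]
\item a $5$-cycle with at most one loose vertex;
\item a path whose three internal vertices are tight;
\item the disjoint union of an edge and either a triangle or a
three-vertex path, with all vertices tight; or
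\item a graph with one loose vertex, whose tight vertices induce two
disjoint edges.
\end{enumerate}
In case (a), $z$ is a \emph{center}, and $L(z)$ is its \emph{rim}. In
cases (c) and (d), a two-vertex component of the graph induced by the
tight vertices of $L(z)$ is a \emph{pendant pair} of $z$.

\begin{lemma}
\label{twostep}
Let $xa$ be a free edge with only one apex, $z$, and let
$K=L(z)-\{x,a\}$.
\begin{enumerate}[(i)]
\item If the edges from $z$ to $K$ are free, then every vertex of $K$
has a tight neighbor in $K$. In particular, $K$ is connected.
\item If $z$ is a root and $x,a\notin O$, then $z$ has no neighbor in
$X-\{x,a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. Each vertex of $K$ has a tight neighbor in
$L(z)$. Each of $x$ and $a$, if tight, has at most one neighbor in $K$.
So some $p\in K$ has a tight neighbor $q\in K$. Let $t$ be the third
vertex of $K$. If $t$ has a tight neighbor in $K$, then $q$ has none.
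Hence $p$ is loose, and so $t$ is adjacent to $q$ and loose. But then
$q$ has no tight neighbor in $L(z)$. So $t$ has no tight neighbor in
$K$, and every apex of $zt$ lies in $\{x,a\}$.

Contract $xa$ and $zt$. The result has a separation of order at most
four. It corresponds to a separation $(U,T,W)$ of $G$ in which each of
the two edges lies within one part. If $|T|=5$, then $T$ contains one of
the edges. By ($\dagger$), that edge has an apex outside $\{x,a,z,t\}$,
which is false. So $|T|=6$, and $T$ contains both edges. As $p$ and $q$
are adjacent, we may assume that $z$ has no neighbor in $W$. Applying
($\dagger$) to $(U+z,T-z,W)$, we find a second apex of $xa$. This proves
(i).

If (ii) fails, then $K$ consists of one vertex of $X$ and two of $O$,
and this contradicts (i).
\end{proof}

\begin{lemma}
\label{paths}
Let $z\in X$ be tight.
\begin{enumerate}[(i)]
\item If $L(z)$ is of type (c) and has a path $pqr$ as a component, then
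$q$ is a center in $X$.
\item If $L(z)$ is a path $a_1a_2a_3a_4a_5$, then $a_2,a_3,a_4\in X$.
There are tight vertices $u$ and $u'$, and vertices $v$ and $v'$, such
that $L(a_2)$, $L(a_3)$, and $L(a_4)$ respectively have the spanning
paths
\[
a_1za_3uv,\qquad ua_2za_4u',\qquad a_5za_3u'v'.
\]
If $a_3$ is not a center, then $a_2$ and $a_4$ are centers, and $a_1$
and $a_5$ are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $q$ is the only apex of $zp$ and of $zr$. If $q$ were a root,
then Lemma~\ref{twostep}(ii) would make $p$ and $r$ roots, which is
impossible. So $q\in X$. By Lemma~\ref{twostep}(i), $L(q)$ has a
spanning path $pzruv$ with $u$ tight, and $p$ is adjacent to $u$ or $v$.
As $u$ already has two neighbors in $L(q)$, this graph is a cycle.

In (ii), the only apexes of $za_1$ and $za_5$ are $a_2$ and $a_4$
respectively. Suppose that $a_2$ is a root. Then so is $a_3$, by
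Lemma~\ref{twostep}(ii). Hence $a_4\in X$, and the neighbors of $a_3$
outside $O$ are $a_2$, $z$, and $a_4$. By Lemma~\ref{twostep}(i), $a_3$
has a neighbor in $L(a_4)-\{z,a_5\}$. This must be $a_2$, which is not
adjacent to $a_4$. So $a_2\in X$, and likewise $a_4\in X$.

Lemma~\ref{twostep}(i) now gives the first and third paths. Since $a_3$
is adjacent to $a_2$, $z$, $a_4$, and $u$, it is not a root. Moreover,
$u\neq u'$, as $L(a_3)$ has no $4$-cycle of tight vertices. This gives
the second path. If $a_3$ is not a center, then $a_2$ is the only apex
of $a_3u$. Applying Lemma~\ref{twostep}(i) to this edge, we see that
$a_1$ is tight and adjacent to $v$. So $a_2$ is a center, and the rest
follows by symmetry.
\end{proof}

\begin{lemma}
\label{centers}
If $X$ contains a center, then $S=\emptyset$. Every neighbor of a center
is tight, and is not a center. If $z\in X$ is tight and $L(z)$ is a
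path, then its middle vertex is not a center.
\end{lemma}

\begin{proof}
If $S\neq\emptyset$ and $w\in X$ is a center, then a shortening between
$\{w\}$ and $O$ has a $5$-cycle in its root graph. This contradicts
Proposition~\ref{hub}. So we may assume that $S=\emptyset$.

\begin{sublemma}
\label{saturated}
If every neighbor of a center $w$ is tight, then the ends of some edge
of its rim have no common neighbor except $w$.
\end{sublemma}

\begin{proof}
Otherwise let the rim be $r_1\cdots r_5$, and let $p_i\neq w$ be
adjacent to $r_i$ and $r_{i+1}$. From the list of types for $L(r_i)$, we
see that $p_{i-1}\neq p_i$. So $P=\{p_1,\ldots,p_5\}$ is the set of
neighbors of $N(w)+w$. If $|P|\leq 4$, then $G$ has no further vertices.
Some $p_i$ has only two neighbors on the rim, and each such vertex needs
three in $P$. It follows that $|P|=4$ and $G$ contains $G_0$. Hence
$|P|=5$, and $n\leq 12$, as $G$ has no wide separation. Let $C$ be the
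cycle $p_1\cdots p_5$, whose edges need not be in $G$.

If $n=11$, then the non-edges of $G[P]$ form a matching. Add edges to it
so that it has size two. The four pairs joining its two edges are edges
of $G$. They form a $4$-cycle, so one of them is not in $C$. Contracting
that one gives $G_0$.

So $n=12$. The last vertex, $w'$, is adjacent to all of $P$, and $G[P]$
has minimum degree at least two. If $G[P]\cup C$ has minimum degree at
least three, then contracting each $r_ip_i$ gives a graph that contains
$K_{2,2,2,1}$. Thus we may assume that the neighbors of $p_1$ in $P$ are
$p_2$ and $p_5$. If $G[P]$ has a spanning cycle, then $G$ contains $I$
or $\tilde I$. Otherwise, up to symmetry, $p_2$ is adjacent to $p_3$ and
$p_4$, and $p_5$ is adjacent to $p_2$ or $p_4$. Contracting $p_2p_4$ and
$w'p_3$ gives $G_0$.
\end{proof}

\begin{sublemma}
\label{middle}
If $z$ is tight and $L(z)$ is a path, then its middle vertex is not a
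center.
\end{sublemma}

\begin{proof}
Call $(c,z)$ a \emph{bad pair} if $c$ is a center and is the middle
vertex of the path $L(z)$. Take a bad pair, and use the notation of
Lemma~\ref{paths}(ii), with $c=a_3$. The rim of $c$ is $za_2uu'a_4$. By
\ref{saturated}, $c$ is the only common neighbor of $u$ and $u'$. So
$L(u)$ contains the path $u'ca_2v$, and its fifth vertex can be adjacent
only to $v$. Thus $L(u)$ is a path with middle vertex $a_2$. Applying
Lemma~\ref{paths}(ii) to $u$, we see that $v$ is adjacent to $a_1$.
Hence $(a_2,u)$ is a bad pair, and by symmetry, so is $(a_4,u')$. We
call these the \emph{successors} of $(c,z)$. The successors of $(a_2,u)$
are $(c,z)$ and $(v,a_1)$, so the relation is symmetric.

In a bad pair, $z$ determines $c$. Also, $c$ determines $z$, as the only
rim vertex between two centers. So there is a cycle of bad pairs
$(c_i,z_i)$, indexed by the integers modulo $m$, on $2m$ distinct
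vertices. It gives a subgraph $B_m$ with edges
\[
c_ic_{i+1},\quad z_ic_{i-1},\quad z_ic_i,\quad z_ic_{i+1},\quad
z_iz_{i+2}.
\]
As $L(z_0)$ is the induced path $z_2c_1c_0c_{-1}z_{-2}$, we have
$m\geq 5$. If $m\geq 7$, then contracting $c_0c_1$, $c_1c_2$, $z_0z_2$,
and $z_{-1}z_1$ gives $B_{m-2}$. Now $B_6$ is the icosahedron, and $B_5$
has a $K_6$-minor with branch sets $\{c_0\}$, $\{c_1\}$, $\{z_1\}$,
$\{z_0,z_3\}$, $\{z_2,z_4\}$, and $\{c_2,c_3,c_4\}$. This is a
contradiction.
\end{proof}

\begin{sublemma}
\label{adjacent}
No two centers are adjacent.
\end{sublemma}

\begin{proof}
Let $w$ and $w'$ be adjacent centers, and let $z$ be a tight common
neighbor. Then $L(z)$ has a four-vertex path with $w$ and $w'$ as its
internal vertices, so it is of type (a) or (b). By \ref{middle}, it is
of type (a). Moving around the rim of $w$, we deduce that all its tight
vertices are centers. By \ref{saturated}, the rim has a loose vertex.
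The same holds for every center that is adjacent to a center.

Let the rim of $w$ be $bp_1p_2p_3p_4$, with $b$ loose. By
Lemma~\ref{twostep}, applied to $wp_1$, the rim of $p_2$ is $p_1wp_3uv$
with $u$ tight. So $v$ is loose, and $v\neq b$. The rim of $p_1$ now has
two loose vertices, which is impossible.
\end{proof}

Finally, assume that a center $w$ has rim $bp_1p_2p_3p_4$, with $b$
loose. By Lemma~\ref{twostep} and \ref{adjacent}, $L(p_2)$ is a path
$p_1wp_3uv$, and $L(p_3)$ is a path $p_4wp_2uv'$. In particular, $w$ is
the only apex of $p_1p_2$ and of $p_3p_4$.

Delete $w$, and contract $p_1p_2$ and $p_3p_4$. The result has a
separation of order at most four, with sides $U$ and $W$. The two new
vertices form a triangle with $b$, so we may assume that none of these
three is in $W$. Undoing the contractions gives a separation $(U+w,T,W)$
of $G$ with $|T|\leq 6$. By ($\dagger$), $|T|=6$, so
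$p_1,\ldots,p_4\in T$. The vertex $p_2$ has a neighbor in $W$, or else
($\dagger$), applied to $T-p_2$, gives a second apex of $p_3p_4$. As $u$
and $v$ are adjacent, $p_2$ has no neighbor in $U$. The same holds for
$p_3$. Therefore
\[
(U,\ T-\{p_2,p_3\}+w,\ W\cup\{p_2,p_3\})
\]
is a $5$-separation. It is not wide, so $U$ consists of one tight vertex
adjacent to $w$. This vertex must be $b$, which is loose.
\end{proof}

A triangle of tight vertices in $G-O$ is \emph{isolated} if it contains
at most one root, and each of its edges has only one apex.

\begin{lemma}
\label{isolated}
Some tight vertex in $X$ has a pendant pair. If $\{c,d\}$ is a pendant
pair of a tight vertex $z\in X$, then $\{z,c,d\}$ is an isolated
triangle.
\end{lemma}

\begin{proof}
As $X$ contains an edge, it contains a tight vertex. Assume that no
tight vertex in $X$ has a pendant pair. Then $X$ contains a center, by
Lemma~\ref{paths}. So $S=\emptyset$, and each neighbor $z$ of a center
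is tight, with $L(z)$ a path. Choose such a vertex $z$, and use the
notation of Lemma~\ref{paths}(ii). By Lemma~\ref{centers}, $a_3$ is not
a center, so $a_2$ is a center with rim $a_1za_3uv$. The path $L(a_1)$
begins $za_2v$. By Lemma~\ref{paths}(ii), applied to $a_1$, the vertex
$u$ is an end of the path $L(v)$. It is also an end of the path
$L(a_3)$. Hence $a_3a_2v$ is a component of $L(u)$, a contradiction.

Now let $\{c,d\}$ be a pendant pair of $z$. The only apex of $zc$ is
$d$, and the only apex of $zd$ is $c$. If $c$ and $d$ are both roots,
then $d$ has a neighbor in $X-\{z,c\}$, contrary to
Lemma~\ref{twostep}(ii). So we may assume that $c\in X$.

Suppose that $cd$ has a second apex. Then $L(c)$ has a path of three
tight vertices that begins $zd$, and $z$ has no other tight neighbor in
$L(c)$. By Lemma~\ref{centers}, $c$ is not a center. Thus $L(c)$ is of
type (b) or (c). In either case, Lemmas~\ref{paths} and~\ref{centers}
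show that $d$ is a center. But then $zd$ has two apexes.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $\Delta$ be any
isolated triangle; there is one by Lemma~\ref{isolated}. Since
$G/\Delta$ is not $5$-connected, $G$ has a separation $(U,T,W)$ with
$\Delta\subseteq T$ and $|T|\leq 6$. Each $v\in\Delta$ has neighbors in
both $U$ and $W$. Otherwise ($\dagger$), applied to $T-v$, gives a
second apex of the edge $\Delta-v$. If $v\in\Delta\cap X$, then
$L(v)-\Delta$ is connected, by Lemma~\ref{twostep}. So it is an induced
path with one end in $U$ and the other in $W$. Its middle vertex, $m_v$,
is tight and belongs to $T$. The vertices $m_v$ are distinct, as
$\Delta$ is isolated.

Suppose that $\Delta$ contains a root. Then $T$ has at least five
vertices outside $O$, so $|T\cap O|\leq 1$. By Lemma~\ref{twostep}(ii),
this root has no neighbor in $X-\Delta$. Thus a subset of $X-\Delta$
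loses at most one neighbor in $G/\Delta$. If it loses one, then it had
at least six, by Lemma~\ref{unique} and the fact that $\Delta$ is
isolated. So $X-\Delta$ is firm in $G/\Delta$. As $O$ is round, each
case of Lemma~\ref{cross} gives $|T\cap O|\geq 2$, a contradiction.
Hence $\Delta\subseteq X$, and $T=\Delta\cup\{m_v:v\in\Delta\}$.

Suppose that $L(v)$ is of type (c) for some $v\in\Delta$. Then $m_v$ is
a center, by Lemma~\ref{paths}. Deleting $v$ from its rim leaves a path
from $U$ to $W$, which must meet $T$. This path avoids $\Delta$, as
$\Delta$ is isolated, so it contains $m_{v'}$ for some other
$v'\in\Delta$. By Lemma~\ref{centers}, $m_{v'}$ is not a center, so
$L(v')$ is of type (d). Thus $m_{v'}$ has a loose neighbor, and it has a
pendant pair, by Lemma~\ref{isolated}. As $m_{v'}$ lies on the rim of
$m_v$, the graph $L(m_{v'})$ also contains a path of three tight
vertices. This gives $m_{v'}$ six neighbors, a contradiction.

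So $L(v)$ is of type (d) for every $v\in\Delta$. The unique loose
neighbor of $v$ is adjacent to exactly one vertex of the pendant pair
other than $\Delta-v$. That pair also forms an isolated triangle with
$v$. Applying the same conclusion to this second triangle, we see that
the loose neighbor of $v$ is adjacent to exactly one vertex of
$\Delta-v$. Hence each of the three vertices of $\Delta$ shares its
loose neighbor with exactly one other. This is impossible, and
Theorem~\ref{main} follows.

\end{document}
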